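\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\nabla}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\NN}{\mathcal N}
\newcommand{\til}[1]{\widetilde{#1}}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inj}{inj}

\begin{document}

\title{Ricci flow on torus and nilmanifold bundles over surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every dimension, each invariant Ricci flow on a nilmanifold bundle over a closed aspherical surface exists for all time. For torus bundles we prove the type III curvature bound whenever the fiber volumes stay bounded below. This covers all invariant metrics on principal bundles over hyperbolic surfaces, and all metrics with flat connection and arbitrary monodromy. Over a hyperbolic surface the blowdowns converge to expanding Ricci solitons, away from incompressible annuli of negligible area. No curvature or diameter bound is assumed.
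\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a closed oriented surface with $\chi(\Sigma)\le 0$, and let $N$ be a simply connected nilpotent Lie group of dimension $k$. A \emph{twisted $N$-bundle} is a fiber bundle $M\to\Sigma$ with closed connected fibers, together with a free proper action of $N$ on the universal cover $\til M$ which is normalized by the deck group and whose orbits are the fibers of $\til M\to\til\Sigma$. A metric on $M$ is \emph{invariant} if its lift is $N$-invariant. This condition is preserved by the Ricci flow
\begin{equation}\label{f:RF}
\partial_t\bar g=-2\Rc_{\bar g}.
\end{equation}
If $N=\R^k$ and the fibers are $\R^k/\mathbb Z^k$, we call $M$ a \emph{torus bundle}. It then has a monodromy $\rho:\pi_1(\Sigma)\to GL(k,\mathbb Z)$, with associated flat vector bundle $V$. An invariant metric consists of a metric $g$ on $\Sigma$, a fiber metric $G$ on $V$, and a connection with curvature $F\in\Omega^2(\Sigma;V)$. Principal $T^k$-bundles are those with $\rho$ trivial.

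One way to simplify \eqref{f:RF} on a principal bundle is to hold $G$ fixed. The result is the Ricci-Yang-Mills flow, whose behavior over surfaces was determined by Streets \cite{Streets}. That flow preserves the conformal class of $g$ and reduces to scalar equations. For the Ricci flow itself, $G$ follows a harmonic map heat flow which moves the conformal class, and the scalar reduction is lost.

The unmodified equation is the one which arises in collapsing theory. By Cheeger-Fukaya-Gromov \cite{CFG}, collapse with bounded curvature produces nilpotent symmetry, and Lott \cite{Lott07,Lott10} used invariant flows to study long time limits. His general results, like those of \cite{Gindi}, take as input a blowdown limit, or the \emph{type III} bound $|\Rm|\le C/t$ together with a diameter bound. Such bounds are hard to verify. The type III bound holds for immortal flows in dimension three by Bamler \cite{Bam3D}, and for immortal homogeneous flows (cf. \cite{BL}). Bundles over a circle are treated in \cite{LS,GS,Wood}. Over a surface the closest result is due to Lott-Sesum \cite{LS}, who proved global existence and the type III bound when $k=1$ and $F=0$. See also \cite{BR,GW} for Ricci flow coupled to harmonic maps on surfaces.

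Our first result settles global existence over aspherical surfaces.

\begin{thm}\label{t:existence}
Let $M\to\Sigma$ be a twisted $N$-bundle with $\chi(\Sigma)\le0$. The Ricci flow starting at any invariant metric on $M$ exists on $[0,\infty)$.
\end{thm}

Products with flat tori show that this fails when the base is $S^2$, and also when the base has dimension at least three, where a neck can pinch. Our second result is the curvature estimate.

\begin{thm}\label{t:typeIII}
Let $\bar g(t)$ be an invariant Ricci flow on a torus bundle over $\Sigma$, with $\chi(\Sigma)\le0$. If the volumes of the fibers have a positive lower bound independent of time, then
\[
|\Rm_{\bar g(t)}|\le C/t .
\]
The hypothesis on the fibers holds in each of the following cases:
\begin{enumerate}
\item $\chi(\Sigma)<0$, the monodromy is finite, and the initial invariant metric is arbitrary.
\item The monodromy is arbitrary and $F=0$ initially.
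\item $\chi(\Sigma)<0$, and initially $V=V_0\oplus V_1$ is a $G$-orthogonal sum of flat subbundles, where $V_0$ has finite monodromy and $F$ takes values in $V_0$.
\end{enumerate}
\end{thm}

The limits at infinity solve Lott's \emph{harmonic-Einstein equations}
\begin{equation}\label{f:HE}
\divg(G^{-1}\N G)=0,\qquad \Rc_g-\tfrac14\tr\left(G^{-1}\N G\otimes G^{-1}\N G\right)=-\tfrac12 g .
\end{equation}
When $\det G$ is constant, these say that $g+G$ is an expanding Ricci soliton on the total space of the flat vector bundle \cite{Lott07}. Lafuente-Thompson \cite{LT} describe their solutions on closed surfaces in terms of Higgs bundles.

\begin{thm}\label{t:convergence}
In the setting of Theorem \ref{t:typeIII}, suppose $\chi(\Sigma)<0$ and the fiber volumes are bounded below. Then $\Area(\Sigma,g(t))/t$ converges. Given $t_i\to\infty$, after passing to a subsequence there are sets $A_i\subset\Sigma$, each a possibly empty finite union of disjoint incompressible annuli, such that:
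\begin{enumerate}
\item The area of $A_i$ at time $t_i$ is $o(t_i)$.
\item $(\Sigma\setminus A_i,\ g(t_i)/t_i,\ V,\ G(t_i))$ converges smoothly to a finite union of complete, finite area solutions of \eqref{f:HE} with $\det G$ constant, and $t_i|F|^2\to0$ on compact subsets of the limit.
\item If the monodromy is finite, the limit surfaces have constant curvature $-\frac12$.
\end{enumerate}
\end{thm}

\begin{cor}\label{c:closed}
Suppose moreover that $\rho(\gamma)$ has an eigenvalue off the unit circle for every essential simple closed curve $\gamma$. Then $\diam(M,\bar g(t))=O(\sqrt t)$, and every sequence $(M,\bar g(t_i)/t_i)$ with $t_i\to\infty$ subconverges in the Gromov-Hausdorff topology to $\Sigma$ with a harmonic-Einstein metric. If $\rho:\pi_1(\Sigma)\to SL(3,\mathbb Z)$ is a Hitchin representation, then all flows with $F=0$ converge in this sense to one and the same limit.
\end{cor}

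\begin{rmk}
\begin{enumerate}
\item Case (1) of Theorem \ref{t:typeIII} contains the principal bundles over hyperbolic surfaces studied in \cite{Streets}. Integral Hitchin representations are constructed in \cite{LRT}.
\item Every torus bundle over a hyperbolic surface with completely reducible monodromy carries metrics as in case (3). Indeed, let $V_0$ be the invariant part of $V$. Its flat complement satisfies $H^2(\Sigma;V_1)=0$, so the $V_1$ component of $F$ can be removed by changing the connection.
\item We do not prove the type III bound for all invariant metrics. Outside of cases (1)--(3) it remains conditional on the fiber volumes, and this condition does fail for nontrivial circle bundles over $T^2$. For nonabelian $N$ we prove only global existence.
\end{enumerate}
\end{rmk}

\begin{rmk}
For Theorem \ref{t:existence} we evolve fiber coordinates on $\til M$ by the heat equation. They play the role of the potential for the connection in \cite{Streets}, and they force singularity models to split off $\R^k$. Bamler's structure theory \cite{BamStr} then applies.

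This argument gives no scale invariant bound at infinity. For Theorem \ref{t:typeIII} we use instead that the total curvature of a surface is scale invariant. We show that if the curvature is much larger than $1/t$ and is not rapidly decreasing, then a certain nonnegative quantity $\DD$ has a definite size on average, however small the region of high curvature may be. On the other hand $\DD$ measures the decrease of $\Area/t$, so that $\int^\infty\DD\,dt/t$ is finite. This argument uses neither a pinching estimate nor a noncollapsing theorem.
\end{rmk}

The paper is organized as follows. In \S\ref{s:background} we record the reduced equations, a spectral inequality, and the compactness results we need. In \S\ref{s:estimates} we construct the fiber coordinates and estimate the fiber volume and $\DD$. The main theorems are proved in \S\ref{s:main}.

\section{Background}\label{s:background}

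\subsection{Setup and dimensional reduction}

Invariance is preserved by \eqref{f:RF} because complete Ricci flows of bounded curvature are unique \cite{ChenZhu}. In \S\S2.1--2.3, $M$ is a torus bundle. Let $\N$ denote the flat connection on $V$, coupled with the Levi-Civita connection of $g$, and let $K$ be the Gauss curvature of $g$. Set
\begin{gather*}
P=\tfrac12G^{-1}\N G,\qquad \tau=\divg P,\qquad F=\varphi\,dA,\qquad \psi=\tfrac12\log\det G,\\
S=2K-|P|^2-\tfrac12|\varphi|^2 .
\end{gather*}
Norms are taken with respect to $g$ and $G$. The determinant is taken in a lattice basis, so that $e^\psi$ is the volume of the fiber. The connection $D=\N+P$ preserves $G$. By \cite[\S4]{Lott10}, the scalar curvature and horizontal Ricci curvature of $\bar g$ are
\begin{equation}\label{f:curv}
R_{\bar g}=S-2\Delta\psi-|\N\psi|^2,\qquad
\Rc_{\bar g}^{\rm hor}=\Rc_g-\tr P\otimes P-\N^2\psi-\tfrac12|\varphi|^2g .
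\end{equation}
After pulling back by the flow of $-\N\psi$, the equations for $g$ and $G$ are \cite[\S4]{Lott10}
\begin{equation}\label{f:reduced}
\partial_tg=-2\Rc_g+2\tr P\otimes P+|\varphi|^2g,\qquad
\tfrac12G^{-1}\partial_tG=\tau-\tfrac12\varphi\otimes\varphi^* .
\end{equation}
We use this gauge for computations on $\Sigma$, and \eqref{f:RF} for computations on $M$ and $\til M$. Taking traces gives
\begin{equation}\label{f:traces}
(\partial_t-\Delta)\psi=-\tfrac12|\varphi|^2,\qquad \partial_t\,dA=-\left(S-\tfrac12|\varphi|^2\right)dA .
\end{equation}

If $\varphi\equiv0$, then \eqref{f:reduced} is Ricci flow coupled to the harmonic map flow into the nonpositively curved space $GL(k,\R)/O(k)$. In this case \cite{Muller}
\begin{equation}\label{f:S}
(\partial_t-\Delta)S=2|\Rc_g-\tr P\otimes P|^2+2|\tau|^2 .
\end{equation}
If $\tau=0$, the Bochner formula for harmonic maps gives
\begin{equation}\label{f:Bochner}
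\tfrac12\Delta|P|^2\ge|DP|^2+K|P|^2 .
\end{equation}

\begin{lemma}\label{l:rigid}
Consider a solution of \eqref{f:reduced} on a complete surface, over some time interval, with $K$ and $P$ bounded and $\varphi\equiv0$. Suppose $S\equiv-c$, where $c=0$ or $c=1/t$. Then
\[
\tau=0,\qquad \Rc_g-\tr P\otimes P=-\tfrac c2g,\qquad |P|^2\le c,\qquad K\le0 .
\]
In particular, if $c=0$ then $P=0$ and $K=0$.
\end{lemma}

\begin{proof}
The left side of \eqref{f:S} equals $c^2$. The tensor $\Rc_g-\tr P\otimes P$ has trace $-c$, so the right side is at least $c^2$, and equality gives the first two claims. Since $2K=|P|^2-c$, \eqref{f:Bochner} yields $\Delta|P|^2\ge|P|^2(|P|^2-c)$. The Omori-Yau maximum principle gives $|P|^2\le c$.
\end{proof}

\subsection{Energy functional}

For $t>0$ define a symmetric bilinear form on functions on $\Sigma$ by
\[
\LL_t(\eta,\zeta)=\int_\Sigma\left(4\langle\N\eta,\N\zeta\rangle+\left(S+\tfrac1t\right)\eta\zeta\right)dA,\qquad \LL_t(\eta)=\LL_t(\eta,\eta).
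\]
Since $\Sigma$ is a surface, this form is invariant under parabolic rescaling. The next inequality comes from Perelman's energy monotonicity \cite{Perelman}, reduced to the base as in \cite{Lott10}. It replaces a pointwise lower bound for $S$, which \eqref{f:S} provides only when $F=0$.

\begin{prop}\label{p:spectral}
One has $\LL_t\ge0$. Consequently, for every $\eta$,
\begin{equation}\label{f:CS}
\left|\int_\Sigma\left(S+\tfrac1t\right)\eta\,dA\right|^2\le\LL_t(1)\,\LL_t(\eta).
\end{equation}
\end{prop}

\begin{proof}
It suffices to show $\LL_t(\eta)\ge0$ when $\eta>0$ and $\int\eta^2dA=1$. Let $e^{-\bar f}$ solve the conjugate heat equation on $M\times[0,t]$ with final value $\eta^2e^{-\psi}$. It is invariant and has unit mass. Put $f=\bar f-\psi$. By \eqref{f:curv} and integration by parts, Perelman's energy is
\[
\mathcal F=\int_M\left(R_{\bar g}+|\N\bar f|^2\right)e^{-\bar f}dV=\int_\Sigma\left(S+|\N f|^2\right)e^{-f}dA .
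\]
Its derivative is $2\int_M|\Rc_{\bar g}+\N^2\bar f|^2e^{-\bar f}dV$. The horizontal part of this tensor has trace $S-\frac12|\varphi|^2+\Delta f$. Hence
\[
\mathcal F'\ge\int_\Sigma\left(S-\tfrac12|\varphi|^2+\Delta f\right)^2e^{-f}dA\ge\left(\mathcal F-\tfrac12\int_\Sigma|\varphi|^2e^{-f}dA\right)^2 .
\]
If $\mathcal F(t)<0$, then $\mathcal F<0$ and $\mathcal F'\ge\mathcal F^2$ on $[0,t]$, so $\mathcal F(t)\ge-1/t$. In all cases $\LL_t(\eta)=\mathcal F(t)+1/t\ge0$. Inequality \eqref{f:CS} is the Cauchy-Schwarz inequality for $\LL_t$.
\end{proof}

\subsection{Higher regularity}

Define
\[
Q(t)=\max_M\,\max\left\{|\Rm_{\bar g}|,\ |P|^2+|\varphi|^2\right\},\qquad r(t)=\min\{1/Q(t),\,t\}.
\]

\begin{lemma}\label{l:regularity}
There is $\theta=\theta(k)\in(0,\frac13]$ such that $Q\le2/r(t)$ on $[t,t+\theta r(t)]$. If we rescale and translate this interval to $[0,\theta]$, then each covariant derivative of $K$, $P$ and $\varphi$ is bounded on $[\delta,\theta]$ in terms of $\delta>0$, $k$ and its order.
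\end{lemma}

\begin{proof}
Work on the rescaled interval, with time $s$. For small $\theta$, the doubling time estimate gives $|\Rm_{\bar g}|\le2$, and Shi's estimates give $|\bar\N^m\Rm_{\bar g}|\le C_ms^{-m/2}$. Up to constant factors, the components of $P$ and $\varphi$ at a point are those of $\bar\N X$, where $X$ runs over vertical Killing fields which are orthonormal at that point. We have $\partial_s\bar\N X=\bar\N\Rc_{\bar g}*X$. Thus $a=(|P|^2+|\varphi|^2)^{1/2}$ satisfies $\partial_sa\le C(s^{-1/2}+a)$ at each point of $M$, and $a^2\le2$ for small $\theta$. The derivative bounds follow from $\bar\N^2X=\Rm_{\bar g}*X$ and O'Neill's formula for $K$.
\end{proof}

Conversely, $\Rm_{\bar g}$ is a polynomial without constant term in $K,P,\varphi,DP,D\varphi$. Under the bounds of the lemma, $G$ subconverges locally along with $g$, in flat frames which are orthonormal at one point. This is the sense in which we take limits of $(V,G)$.

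\subsection{Compactness results}

We first state the two-dimensional case of collapsing theory \cite{CG,CFG}.

\begin{lemma}\label{l:collapse}
Let $g_i$ be metrics on $\Sigma$ with uniform bounds on $K$ and all its derivatives. The following hold after passing to a subsequence.
\begin{enumerate}
\item If $\inj_{g_i}(x_i)\to0$, then $(\Sigma,g_i,x_i)$ converges to a point, a circle or a line, the first two only if $\Sigma$ is a torus. In the last two cases, larger and larger neighborhoods of $x_i$ are fibered by short circles. Their universal covers converge smoothly to a complete metric $ds^2+a(s)^2d\vartheta^2$ on $\R^2$. The fibrations converge to $s$, the groups generated by the circles converge to the translations in $\vartheta$, and the suitably normalized area measures converge to $a\,ds$. Functions with bounded derivatives subconverge to functions of $s$.
\item If the areas are bounded and $\chi(\Sigma)<0$, there are finite unions $A_i$ of disjoint annuli such that $\Sigma\setminus A_i$ converges smoothly to a finite union of complete surfaces of finite area, and is diffeomorphic to it. The injectivity radius tends to zero on $A_i$, and $\partial A_i$ has bounded geodesic curvature and length tending to zero.
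\end{enumerate}
\end{lemma}

Next consider a complete $n$-dimensional Ricci flow with bounded curvature on compact time intervals. Let $\nu_{p,t;s}$ be the conjugate heat kernel measure at time $s$ based at $(p,t)$, and let $\NN_{p,t}(\sigma)$ be the pointed Nash entropy. We use the following facts \cite{HN,BamEnt}. The entropy is nonpositive, nonincreasing in $\sigma$, and bounded below by Perelman's $\mu(\bar g(t-\sigma),\sigma)$. There is a point $z$ such that
\begin{equation}\label{f:gauss}
\nu_{p,t;0}\{d_0(z,\cdot)>R\}\le C_ne^{-R^2/C_nt}\qquad\text{for all }R>0 .
\end{equation}
Finally, for $q=1,2$ and $u$ of mean zero,
\begin{equation}\label{f:poincare}
\int|u|^q\,d\nu_{p,t;s}\le C(t-s)^{q/2}\int|\N u|^q\,d\nu_{p,t;s}.
\end{equation}

\begin{thm}[Bamler \cite{BamEnt,BamCpt,BamStr}]\label{t:Bamler}
Let $(M_j,\bar g_j(t),p_j)$, $t\in[-T_j,0]$, be such flows, with $T_j\to\infty$. Suppose $\NN_{p_j,0}(\sigma)\to W\in\R$ for every $\sigma>0$. Then a subsequence $\mathbb F$-converges to a metric soliton of entropy $W$. Its time slices are smooth gradient shrinking solitons away from a closed set of codimension at least four. On the regular part the flows and their conjugate heat kernels converge smoothly. Moreover:
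\begin{enumerate}
\item If there are solutions $y_j^1,\dots,y_j^k$ of the heat equation with
\[
\int_I\int\left|\langle\N y^a_j,\N y^b_j\rangle-\delta^{ab}\right|d\nu_{p_j,0;t}\,dt\to0
\]
for each compact $I\subset(-\infty,0)$, then the limit splits off a factor $\R^k$.
\item If the limit is Euclidean space, then $W=0$ and $|\Rm|(p_j,0)$ is bounded.
\end{enumerate}
\end{thm}

For the extension of these results from closed manifolds to complete flows of bounded curvature, see the appendix of \cite{BamPi}.

\section{A priori estimates}\label{s:estimates}

\subsection{Fiber coordinates}

Let $M$ be a twisted $N$-bundle with an invariant Ricci flow on $[0,T)$. Realize $N$ as a closed subgroup of the group $U$ of upper triangular unipotent matrices of some size, and note that $U$ is an affine subspace of the space of matrices. For $v$ in the Lie algebra $\mathfrak n$, let $X_v$ be the associated Killing field on $\til M$. Below, \emph{exponential growth} means a bound $Ce^{Cd}$, where $d$ is the distance at time zero from a fixed point of $\til M$.

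\begin{lemma}\label{l:coordinates}
There is a solution $x:\til M\times[0,T)\to U$ of the heat equation such that $x(np,t)=n\,x(p,t)$ for $n\in N$. The functions $|x|$, $|\N x|$ and $|X_v|$ have exponential growth, uniformly on compact time intervals, and
\begin{equation}\label{f:sub}
(\partial_t-\Delta_{\bar g})|\N x|^2=-2|\bar\N^2x|^2,\qquad(\partial_t-\Delta_{\bar g})|X_v|^2=-2|\bar\N X_v|^2 .
\end{equation}
The first identity also holds for each linear function of $x$.
\end{lemma}

\begin{proof}
We begin at time zero. The function $\sup_{v\neq0}|\bar\N X_v|/|X_v|$ descends to $M$ and so is bounded. Hence both $|X_v|$ and the $\mathfrak n$-valued connection form $\Theta$ have exponential growth, and so does the curvature form $\Omega$ of $\Theta$.

Choose a constant curvature metric on $\Sigma$, and let $\sigma:\til\Sigma\to\til M$ be the section obtained by horizontally lifting its geodesic rays from one point. The form $\alpha=\sigma^*\Theta$ vanishes in the radial direction, and its radial Lie derivative is the contraction of $\sigma^*\Omega$ with that direction. Thus $\alpha$ has exponential growth. Define $x_0:\til M\to N$ by $p=x_0(p)\,\sigma(\pi(p))$, where $\pi$ is the projection to $\til\Sigma$. Then
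\begin{equation}\label{f:dx}
dx_0=\Theta x_0-x_0\,\pi^*\alpha .
\end{equation}
This is a strictly triangular linear system, so $x_0$ and $dx_0$ have exponential growth.

Now set $x(p,t)=\int x_0\,d\nu_{p,t;0}$. This takes values in the affine space $U$, and it is equivariant because $N$ acts isometrically at all times. The growth bounds follow from Gaussian heat kernel bounds and interior estimates. The identities \eqref{f:sub} are the Bochner formulas along Ricci flow for solutions of the heat equation and for Killing fields.
\end{proof}

For a torus bundle we may regard $x$ as $\R^k$-valued, with $X_v(x)=v$. Then \eqref{f:dx} reads $dx_0=\Theta-\pi^*\alpha$.

\subsection{The volume of the fibers}

\begin{prop}\label{p:volume}
In cases (1)--(3) of Theorem \ref{t:typeIII}, $\psi$ is bounded below independently of time.
\end{prop}

\begin{proof}
Put $V_1=0$ in case (1) and $V_0=0$ in case (2), so that we always have a splitting as in (3). The $V_1$ component of the initial connection is flat. Hence $(1,-1)$ on $V_0\oplus V_1$ is induced by an isometry of $\til M$ which covers the identity of $\til\Sigma$. This map remains an isometry along the flow. Therefore the splitting remains orthogonal and $F$ remains $V_0$-valued.

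The monodromy of each summand has determinant $\pm1$, so we may write $\psi=\psi_0+\psi_1$ accordingly. By \eqref{f:reduced}, $(\partial_t-\Delta)\psi_1=0$, and $\psi_1$ is bounded below.

Suppose $V_0\ne0$, so that $\chi(\Sigma)<0$. Since $V_0$ has finite monodromy, the $V_0$ components of $\Theta$ and $\Omega$ are bounded at time zero in a fixed norm on $\R^k$. On the hyperbolic plane, the radial primitive of a two-form of norm at most one has norm at most $(\cosh R-1)/\sinh R\le1$ at radius $R$. Thus the $V_0$ component $x'$ of $x$ has bounded gradient at time zero. By \eqref{f:sub}, $|\N x'|\le C$ for all time. For $v\in V_0$ we obtain $|v|=|X_v(x')|\le C|X_v|$. This bounds $G|_{V_0}$, and hence $\psi_0$, from below.
\end{proof}

\subsection{The area of the base}

For a torus bundle define the nonnegative, scale invariant quantity
\[
\DD(t)=\LL_t(1)+\int_\Sigma|\varphi|^2dA .
\]

\begin{prop}\label{p:defect}
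Suppose the flow exists on $[0,\infty)$ and $\psi$ is bounded below. Then $\Area(\Sigma,g(t))/t$ has a finite limit, and
\[
\int_1^\infty\DD(t)\,\frac{dt}t<\infty .
\]
\end{prop}

\begin{proof}
For $\beta\in\R$, \eqref{f:traces} and integration by parts give
\begin{equation}\label{f:Z}
\frac d{dt}\left(\frac1t\int_\Sigma e^{\beta\psi}dA\right)=-\frac1t\left(\LL_t\big(e^{\beta\psi/2}\big)+\frac{\beta-1}2\int_\Sigma|\varphi|^2e^{\beta\psi}dA\right).
\end{equation}
Take $\beta=2$. By Proposition \ref{p:spectral} and the lower bound on $\psi$, we get $\int_1^\infty t^{-1}\int_\Sigma|\varphi|^2dA\,dt<\infty$. Now take $\beta=0$. The derivative of the positive function $\Area/t$ is then the sum of the nonpositive term $-\LL_t(1)/t$ and an integrable term. Both claims follow.
\end{proof}

\section{Global existence and convergence}\label{s:main}

\subsection{Global existence}

\begin{prop}\label{p:existence}
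An invariant Ricci flow on a twisted $N$-bundle with $\chi(\Sigma)\le0$ has no finite time singularity.
\end{prop}

\begin{proof}
Suppose the maximal time $T$ is finite. Choose $(p_i,t_i)\in\til M\times[T/2,T)$ with $|\Rm|(p_i,t_i)\to\infty$, and write $\nu^i_s=\nu_{p_i,t_i;s}$. Since $(\til M,\bar g(0))$ has bounded geometry, $\NN_{p_i,t_i}\ge-C$ on $(0,t_i]$. After applying deck transformations, the points $z_i$ in \eqref{f:gauss} lie in a compact set. Thus the $\nu^i_0$-integrals of any function of exponential growth are bounded independently of $i$. By Lemma \ref{l:coordinates}, for $0\le s<t_i$,
\begin{equation}\label{f:moments}
\int|\N x|^2d\nu^i_s\le C,\qquad\int|X_v|^2d\nu^i_s\le C|v|^2,
\end{equation}
and the matrices $m_i=x(p_i,t_i)=\int x\,d\nu^i_s$ lie in a compact subset of $U$.

We first find $k$ components of $x$ with uniformly independent gradients. Fix a basis $v_1,\dots,v_k$ of $\mathfrak n$. Since $m_i^{-1}$ is bounded, there are uniformly bounded linear functionals $\xi_i^a$ with $\xi^a_i(v_bm_i)=\delta^a_b$. Set
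\[
y^a_i=\xi^a_i(x-m_i),\qquad h_i^{ab}(s)=\int\langle\N y^a_i,\N y^b_i\rangle\,d\nu^i_s .
\]
Equivariance gives $X_v(x)=vx$, so
\begin{equation}\label{f:transverse}
X_{v_b}(y^a_i)=\delta^a_b+\xi^a_i\big(v_b(x-m_i)\big).
\end{equation}
The last term has $\nu^i_s$-mean zero. Given $c\in\R^k$, contract \eqref{f:transverse} twice with $c$ and integrate. By \eqref{f:moments} and the Cauchy-Schwarz inequality, $|c|^2\le C|c|\,h_i(c,c)^{1/2}$. Therefore
\begin{equation}\label{f:h}
C^{-1}\le h_i(s)\le C,\qquad \frac d{ds}h_i^{ab}=-2\int\langle\bar\N^2y_i^a,\bar\N^2y_i^b\rangle\,d\nu^i_s .
\end{equation}

Next we choose a scale. The function $\sigma\mapsto\tr h_i(t_i-\sigma)-\NN_{p_i,t_i}(\sigma)$ is a sum of two nondecreasing functions, and takes values in $[0,C]$. Fix an integer $j\ge2$. Among the nonoverlapping intervals $[\lambda/j,j\lambda]$, where $\lambda=j^{-2l}T/2$ and $1\le l\le Cj+1$, there is one on which this function varies by at most $1/j$. The possible values of $\lambda$ form a finite set independent of $i$. We may therefore choose $i=i(j)$ and such a $\lambda=\lambda_j$ with
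\begin{equation}\label{f:large}
\lambda_j|\Rm|(p_i,t_i)\ge j .
\end{equation}
Note that $\lambda_j\to0$.

Consider the flows $\lambda_j^{-1}\bar g(t_i+\lambda_jt)$ based at $p_i$, and the functions
\[
\hat y_j=\lambda_j^{-1/2}\,h_i(t_i-\lambda_j)^{-1/2}\,y_i .
\]
Along a subsequence the Nash entropies converge to a constant. By \eqref{f:h}, on each compact interval of negative times the Hessians of $\hat y_j$ tend to zero in $L^2(d\nu\,dt)$, and the means of $\langle\N\hat y^a_j,\N\hat y_j^b\rangle$ tend to $\delta^{ab}$. Inequality \eqref{f:poincare} with $q=1$ now gives the hypothesis of Theorem \ref{t:Bamler}(1). The limit soliton has dimension $k+2$ and splits off $\R^k$. Its singular set is $\R^k$-invariant and has codimension at least four, so it is empty. The limit is thus $Y\times\R^k$, where $Y$ is a complete two-dimensional gradient shrinking soliton. Such a $Y$ is the flat plane, or a round $S^2$ or $\mathbb{RP}^2$ (cf. \cite{Chow}). The plane is excluded by Theorem \ref{t:Bamler}(2) and \eqref{f:large}.

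Hence $Y$ is compact. By \eqref{f:poincare} with $q=2$ and \eqref{f:moments}, the solutions $\lambda_j^{-1/2}(x-m_i)$ of the rescaled heat equation are bounded in $L^2(\nu)$ on compact time intervals. By interior estimates they are bounded, with all derivatives, on compact subsets of the limit. So the $\hat y_j$ subconverge smoothly to functions with parallel orthonormal gradients, which must be Euclidean coordinates on the factor $\R^k$. For large $j$, the zero set of $\hat y_j$ at time $-1$ therefore has a component diffeomorphic to $Y$. On this component $x-m_i\to0$, so by \eqref{f:transverse} it is transverse to the $N$-orbits. It then maps to $\til\Sigma\cong\R^2$ by a local diffeomorphism, which is impossible for a closed surface.
\end{proof}

\subsection{The type III estimate}

From now on we fix an invariant flow on a torus bundle. It exists on $[0,\infty)$ by Proposition \ref{p:existence}.

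\begin{lemma}\label{l:gap}
There is $\epsilon\in(0,\frac14)$ with the following property. Let $t\ge1$ and $t'=t+\theta r(t)$. If $r(t)\le\epsilon t$ and $r(t')\le2r(t)$, then
\[
\int_t^{t'}\DD(s)\,ds\ge\epsilon\,r(t).
\]
\end{lemma}

\begin{proof}
Suppose the claim fails for $\epsilon_i\to0$ at times $t_i$. Rescale by $r(t_i)^{-1}$ and translate $[t_i,t_i']$ to $[0,\theta]$. Lemma \ref{l:regularity} applies to these flows. The term $1/t$ in $\LL$ becomes at most $\epsilon_i$, and $\int_0^\theta\DD\to0$. Since $r(t_i')\le2r(t_i)<t_i'$, we have $Q\ge\frac12$ at the rescaled time $\theta$. Let $x_i\in\Sigma$ be a point over which this maximum is attained. It suffices to show that $K$, $P$ and $\varphi$ tend to zero near $x_i$ at time $\theta$, along a subsequence. Their derivatives then tend to zero by interpolation, hence so does $\Rm_{\bar g}$, a contradiction.

\emph{Case 1: the injectivity radius at $(x_i,\theta)$ is bounded below.} A subsequence converges to a complete solution of \eqref{f:reduced} on $(0,\theta]$ with $K$ and $P$ bounded. Since $\int_0^\theta\DD\to0$, the limit has $\varphi\equiv0$. Let $\eta$ be a smooth compactly supported function on the limit, transplanted to $\Sigma$. Then $\LL(\eta)$ is bounded independently of $i$. Integrating \eqref{f:CS} in time shows that $\int S\eta\,dA=0$ in the limit at all times. Thus $S\equiv0$, and Lemma \ref{l:rigid} gives $P=0$ and $K=0$.

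\emph{Case 2: the injectivity radius at $(x_i,\theta)$ tends to zero.} We work at time $\theta$ and apply Lemma \ref{l:collapse}(1). If the limit is a point, then $\Sigma$ is a torus, and $K$, $|P|^2$ and $|\varphi|^2$ converge to constants. The first vanishes by Gauss-Bonnet, and then the others vanish because $\LL(1)\ge0$.

Otherwise the limit metric is $ds^2+a^2d\vartheta^2$. With $b=a'/a$, its curvature is $K=-b'-b^2$. After normalizing the area measures, the inequality $\LL\ge0$ passes to the limit and gives $\int(4\eta'^2+S\eta^2)\,a\,ds\ge0$ for compactly supported $\eta(s)$. Substitute $\eta=\zeta a^{-1/2}$. Then
\[
4\eta'^2a=4\zeta'^2-4\zeta\zeta'b+\zeta^2b^2,\qquad \int2K\eta^2a\,ds=\int\left(4\zeta\zeta'b-2\zeta^2b^2\right)ds,
\]
and so
\[
\int\zeta^2\left(b^2+|P|^2+\tfrac12|\varphi|^2\right)ds\le4\int\zeta'^2ds .
\]
On a circle take $\zeta=1$. On a line take $\zeta=(1-|s|/R)_+$ and let $R\to\infty$. In both cases $b$, $P$ and $\varphi$ vanish, and hence so does $K$.
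\end{proof}

\begin{prop}\label{p:typeIII}
If $\int_1^\infty\DD\,dt/t<\infty$, then $Q(t)\le C/t$.
\end{prop}

\begin{proof}
Define $t_0=1$ and $t_{j+1}=t_j+\theta r(t_j)$, and set $a_j=r(t_j)/t_j\in(0,1]$. Since the flow is smooth for all time, $t_j\to\infty$. Since $t_{j+1}=(1+\theta a_j)t_j$, this means that
\begin{equation}\label{f:diverge}
\sum_j a_j=\infty .
\end{equation}
Also $t_{j+1}\le\frac43t_j$, and $r(t_{j+1})\ge\frac12r(t_j)$ by Lemma \ref{l:regularity}. Thus $a_{j+1}\ge\frac38a_j$ for every $j$.

Let $J$ be the set of $j$ such that $a_j\le\epsilon$ and $r(t_{j+1})\le2r(t_j)$. For $j\in J$, Lemma \ref{l:gap} gives $\int_{t_j}^{t_{j+1}}\DD\,dt/t\ge\frac34\epsilon a_j$. Hence
\begin{equation}\label{f:J}
\sum_{j\in J}a_j<\infty,\qquad\text{and}\qquad a_{j+1}\ge\tfrac32a_j\quad\text{if }j\notin J\text{ and }a_j\le\epsilon .
\end{equation}
Choose $j_0$ so that $a_j<\frac38\epsilon$ for all $j\in J$ with $j\ge j_0$.

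Suppose that $a_j<\frac38\epsilon$ for all $j\ge j_0$. Then \eqref{f:J} gives, for every $l$,
\[
\sum_{j=j_0}^{l}a_j\le\sum_{j\in J}a_j+\frac23\sum_{j=j_0}^{l}a_{j+1}\le C+\frac23\sum_{j=j_0}^la_j ,
\]
which contradicts \eqref{f:diverge}. So $a_j\ge\frac38\epsilon$ for some $j\ge j_0$.

This inequality persists. If $a_j>\epsilon$, then $a_{j+1}\ge\frac38\epsilon$. If $\frac38\epsilon\le a_j\le\epsilon$, then $j\notin J$, and $a_{j+1}>a_j$. For all large $j$, Lemma \ref{l:regularity} now yields $Q\le2/(a_jt_j)\le C/t$ on $[t_j,t_{j+1}]$.
\end{proof}

\subsection{Convergence}

In this subsection $\chi(\Sigma)<0$ and $\psi$ is bounded below. It is also bounded above, by \eqref{f:traces}. Given $t_i\to\infty$, consider the rescaled flows $t_i^{-1}\bar g(t_it)$. By Propositions \ref{p:defect} and \ref{p:typeIII} and Lemma \ref{l:regularity}, on compact subintervals of $(0,\infty)$ their bases have bounded area, and $K,P,\varphi$ are bounded with all derivatives. Moreover $\int\DD\,dt\to0$ on such intervals. Let $A_i$ be the annuli given by Lemma \ref{l:collapse}(2) at the rescaled time $1$.

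\begin{prop}\label{p:thick}
Each component of the limit of $\Sigma\setminus A_i$ satisfies \eqref{f:HE}, with $\varphi=0$ and $\det G$ constant. If the monodromy is finite, it has $K=-\frac12$. The annuli in $A_i$ are incompressible for large $i$.
\end{prop}

\begin{proof}
As in Case 1 of Lemma \ref{l:gap}, each limit flow has $\varphi\equiv0$ and $S\equiv-1/t$. Lemma \ref{l:rigid} gives \eqref{f:HE} at $t=1$, and $K\le0$. On a complete surface of finite area every bounded subharmonic function is constant. This applies to $\psi$, since $\Delta\psi=\tr\tau=0$.

If the monodromy is finite, pass to a finite cover on which it is trivial. For each parallel section $v$ of $V$, the function $|v|^2_G$ is bounded above along the flow by \eqref{f:sub}, and below by the proof of Proposition \ref{p:volume}. In the limit $\Delta|v|_G^2=4|Pv|^2$. Thus $P=0$ and $K=-\frac12$.

In general no limit component is flat, since it would then be a closed torus diffeomorphic to $\Sigma$. By Gauss-Bonnet, every component of $\Sigma\setminus A_i$ has negative Euler characteristic. If the core of an annulus bounded a disk, that disk would be a union of such components and annuli. Its Euler characteristic would then be nonpositive, a contradiction.
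\end{proof}

\begin{lemma}\label{l:monodromy}
For large $i$, the monodromy around the core $\gamma$ of any annulus in $A_i$ has all its eigenvalues on the unit circle.
\end{lemma}

\begin{proof}
Flat parallel transport along $\gamma$ changes $G$-norms by a factor of at most $\exp\int_\gamma|P|$. We may choose $\gamma$ with length tending to zero, so the moduli of the eigenvalues tend to $1$. There are only finitely many monic integer polynomials of degree $k$ whose roots have modulus at most $2$, and the claim follows.
\end{proof}

\begin{prop}\label{p:thin}
The rescaled area of $A_i$ tends to zero.
\end{prop}

\begin{proof}
Suppose it is bounded below along a subsequence. Put $e=(S+1/t)^2+|\varphi|^2$. Applying \eqref{f:CS} with $\eta=S+1/t$ shows that $\int_1^2\int_\Sigma e\,dA\,dt\to0$. For $R>0$ let $e_R(x)$ be the supremum of $e$ on $B(x,R)\times[1,2]$, where the ball is taken at time $1$. The function $e$ is uniformly bounded and uniformly Lipschitz in space and time. By volume comparison, $e_R(x)^4$ is at most $C(R)$ times the average of $e$ on $B(x,R+1)\times[1,2]$. Fubini's theorem and volume comparison then give $\int_\Sigma e_R^4\,dA\to0$.

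Hence there are $R_i\to\infty$ and sets $E_i$, of area tending to zero, such that $e_{R_i}\to0$ uniformly off $E_i$. If $x_i\in A_i\setminus E_i$, any limit flow on $\R^2$ obtained from Lemma \ref{l:collapse}(1) has $e\equiv0$, so Lemma \ref{l:rigid} applies to it. In particular $K\le o(1)$ on $A_i\setminus E_i$. On the other hand $\int_{A_i}K\,dA\to0$ by Gauss-Bonnet. We can therefore choose $x_i\in A_i\setminus E_i$ with $K(x_i)\to0$.

In the corresponding limit at time $1$ we have $|P|^2\le1$, with equality at the base point, and $\Delta|P|^2\ge|P|^2(|P|^2-1)$. The strong maximum principle gives $|P|^2\equiv1$. Thus $K\equiv0$ and $\tr P\otimes P=\frac12g$, while $DP=0$ by \eqref{f:Bochner}. The positive warping function $a$ is affine on $\R$, hence constant. So the $\vartheta$-lines are geodesics, and $G$ maps them to nonconstant geodesics of $GL(k,\R)/O(k)$.

Suitable powers of the core curves converge to a nontrivial translation in $\vartheta$. In frames which are orthonormal at $x_i$, their monodromies and the inverses of these are bounded. They subconverge to an invertible matrix $B$ which translates a geodesic of $GL(k,\R)/O(k)$ nontrivially. Then $\|B^m\|+\|B^{-m}\|$ grows exponentially in $m$. But by Lemma \ref{l:monodromy} all eigenvalues of $B$ lie on the unit circle, a contradiction.
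\end{proof}

\subsection{Proofs of main theorems}

\begin{proof}[Proof of Theorems \ref{t:existence}, \ref{t:typeIII} and \ref{t:convergence}]
Theorem \ref{t:existence} is Proposition \ref{p:existence}. Theorem \ref{t:typeIII} follows from Propositions \ref{p:volume}, \ref{p:defect} and \ref{p:typeIII}. Theorem \ref{t:convergence} follows from Propositions \ref{p:defect}, \ref{p:thick} and \ref{p:thin}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:closed}]
By Proposition \ref{p:thick} and Lemma \ref{l:monodromy}, $A_i$ is empty for large $i$. So every sequence $g(t_i)/t_i$ subconverges smoothly, modulo diffeomorphisms $\phi_i$, to a solution of \eqref{f:HE} on $\Sigma$. In particular $\diam(\Sigma,g(t))=O(\sqrt t)$, and $t(|\tau|+|\varphi|^2)\to0$ uniformly. Integrating the equation for $G$ in \eqref{f:reduced} shows that the fibers have diameter at most $t^{o(1)}$. This proves the first claims.

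Now let $\rho$ be Hitchin. Then $\rho$ is absolutely irreducible, and every nontrivial element has eigenvalues of distinct moduli \cite{Lab06}, so the above applies. The limit monodromy is a limit of conjugates of $\rho\circ(\phi_i)_*$. Traces are integers, and finitely many of them determine the character. Hence the limit monodromy is conjugate to $\rho\circ(\phi_i)_*$ for large $i$, and after a diffeomorphism we may take it to be $\rho$.

By \eqref{f:HE}, the limit $G$ is a $\rho$-equivariant conformal harmonic map to $SL(3,\R)/SO(3)$, after normalizing its determinant. Labourie \cite{Lab17} showed that such a map, together with its conformal structure, is unique up to isotopy. Write $g=e^{2u}g_0$ for a fixed metric $g_0$ in this conformal class. The trace of the second equation in \eqref{f:HE} is
\[
2\Delta_{g_0}u=e^{2u}+2K_{g_0}-|P|^2_{g_0},
\]
which has at most one solution by the maximum principle. The limit thus depends neither on the sequence nor on the initial metric.
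\end{proof}

\end{document}
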